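\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Main}{Theorem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\Grhns}{\operatorname{Gr}^{hns}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\weakarrow}{\rightharpoonup}
\newcommand{\ansing}{Z^{an}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\dvol}{\,dvol}

\begin{document}

\title[The Yang-Mills Flow on K\"ahler Surfaces]{A Short Proof of the Convergence of the\\ Yang-Mills Flow on K\"ahler Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a hermitian holomorphic vector bundle on a compact K\"ahler surface. Daskalopoulos and Wentworth proved that the Yang-Mills flow starting at its Chern connection converges, in the sense of Uhlenbeck, to the Yang-Mills connection on the double dual of the graded sheaf of the Harder-Narasimhan-Seshadri filtration. We give a short proof that uses neither a resolution of the filtration nor an induction on its length. The curvature is controlled by comparing the flow with an explicit singular metric and with its own time translates. The gauge transformations are given by a formula, and in this gauge the entire flow converges off the singular set of the graded sheaf.
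\end{abstract}

\maketitle

\section{Introduction}

A holomorphic vector bundle on a compact K\"ahler manifold can be broken into stable pieces in two ways. Algebraically, one refines the Harder-Narasimhan filtration until its quotients are stable and forms the graded sheaf. Analytically, one chooses a hermitian metric, runs the gradient flow of the Yang-Mills functional from the Chern connection, and passes to a limit. This paper is about the theorem that on a surface the two procedures give the same answer.

On Riemann surfaces the agreement was predicted by Atiyah and Bott \cite{AB} and proved by Daskalopoulos \cite{D} (see also \cite{R}). In higher dimensions the graded sheaf need not be locally free and the flow may bubble at infinite time. Bando and Siu \cite{BS} conjectured that the limit is then the double dual of the graded sheaf. Daskalopoulos and Wentworth proved this for surfaces \cite{DW1}, and afterwards located the bubbling points \cite{DW2}. The results were extended to all dimensions by Jacob \cite{J}, Sibley \cite{Sib} and Sibley-Wentworth \cite{SW}, and the identification of the limit was extended to reflexive sheaves in \cite{LZZ1}.

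The known proofs have two parts. The first determines the Harder-Narasimhan type of the limit. In \cite{DW1,Sib} this is done by blowing up the singularities of the filtration, constructing approximately critical metrics for a degenerating family of K\"ahler forms, pushing them down, and running an open-closed argument over all initial metrics. In \cite{J} a Donaldson type functional is bounded from below on the blow-up. The recent proof of Chen, Li, Zhang and Zhang \cite{CLZZ} instead takes its approximately critical metrics from \cite{LZZ2}, where they come from an asymptotic analysis of the Uhlenbeck-Yau continuity method. The second part identifies the holomorphic structure of the limit. This is done by splitting off the stable factors one at a time, which requires estimates on the quotient left at each stage \cite{DW1,Sib}; see \cite{JZ} for a recent instance.

Our purpose is to replace both parts by direct arguments. Let $\Grhns(E)$ be the graded sheaf of a Harder-Narasimhan-Seshadri filtration of $E$. On a surface its double dual is a direct sum of stable vector bundles, and the sum of their Hermitian-Einstein connections is a Yang-Mills connection $D_\infty$.

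\begin{Main}[Main Theorem]\label{T:main}
Let $X$ be a compact K\"ahler surface, $(E,H)\to X$ a hermitian vector bundle, and $D_t$ the Yang-Mills flow starting at an integrable unitary connection $D_0$. Give $E$ the holomorphic structure $D_0''$. Let $V=\Grhns(E)^{**}$, with the connection $D_\infty$, and let $Z$ be the finite set where $\Grhns(E)$ is not locally free. Then there are smooth isometries $u_t:V\to E$ over $X\setminus Z$ such that, as $t\to\infty$,
\[
u_t^*D_t\weakarrow D_\infty\qquad\text{weakly in }L^p_{1,loc}(X\setminus Z),\ \text{for every }p<\infty .
\]
In particular, $D_t$ converges to $D_\infty$ in the sense of Uhlenbeck, and every Uhlenbeck limit of the flow is gauge equivalent to $D_\infty$.
\end{Main}

The last sentence is the Main Theorem of \cite{DW1}. That the singular set may be taken to be $Z$ is due to \cite{DW2}; here it costs only a few more lines. The new contribution is the proof, and we make no claim about higher dimensions.

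We use three substantial theorems, all of which are also used in \cite{DW1}: the existence of Hermitian-Einstein metrics on stable bundles, which is needed even to define $D_\infty$; the long time existence of the flow; and Uhlenbeck's gauge fixing on a ball. They are stated in Section \ref{S:prelim}. Beyond these the argument needs only the maximum principle, the Bochner formula, linear elliptic estimates and elementary complex analysis.

Here is an outline. Write $D_t''=g_tD_0''g_t^{-1}$ with complex gauge transformations $g_t$. In Section \ref{S:barrier} we bound the exponential growth rate of the exterior powers of $g_t^{-1}$ by the Harder-Narasimhan slopes. When the filtration is by subbundles, it is well known that rescaling the quotients makes the extension classes small (cf.\ \cite[\S 3.2]{DW1}). We rescale by powers of $e^{-\varepsilon/\rho}$, where $\rho$ is the distance to $Z$. This kills the poles of the extension classes, and since $1/\rho$ is superharmonic near $Z$ it raises the mean curvature by only $O(\varepsilon)$. The resulting metric vanishes at $Z$ and serves as a barrier. Keeping a maximum away from a singular set by means of a weight is a device familiar from Tsuji's work \cite{Ts}.

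In Section \ref{S:type} we convert the growth rate into a bound on the eigenvalues of $\sqrt{-1}\Lambda F_{D_t}$. Donaldson observed that two solutions of the flow do not move apart \cite[Prop.\ 13]{Do}. We apply this to $D_t$ and $D_{t+T}$. The displacement over $[t,t+T]$ is then controlled by that over $[0,T]$, and for large $t$ it reveals the eigenvalues. The model is the equality of limiting step size and rate of escape for certain nonexpansive maps \cite{BBR,RS}.

In Section \ref{S:main} we construct $u_t$. As in \cite{Do} and \cite{DW1}, we carry holomorphic maps along the flow and normalize them. A stable factor $V_i$ of $V$ usually has no holomorphic map to $E$, but its twist by the determinant of the preceding factors maps to an exterior power of $E$. The eigenvalue bound is exactly what the Bochner formula needs to make these maps asymptotically parallel, much as in Kobayashi's proof that Hermitian-Einstein bundles are polystable \cite[\S V.8]{Ko}. A contraction then produces $u_t$ on all the factors at once. Finally, a local Chern-Weil computation, in the spirit of \cite{DW2,SW}, excludes bubbling outside $Z$.

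\section{Preliminaries}\label{S:prelim}

We assume that $X$ is connected and scale the K\"ahler form $\omega$ so that the volume is $2\pi$; this only reparametrizes the flow. On functions, $\Delta=-d^*d=2\sqrt{-1}\Lambda\partial\dbar$. Pointwise norms of linear maps are Hilbert-Schmidt norms. For an integrable unitary connection $D=D'+D''$ we call the hermitian endomorphism $K_D=\sqrt{-1}\Lambda F_D$ its \emph{mean curvature}.

An endomorphism $A$ of $E$ induces a derivation $A^{(k)}$ of $\wedge^kE$, and the connection induced by $D$ on $\wedge^kE$ has mean curvature $K_D^{(k)}$. For hermitian $A$, let $M_k(A)$ be the largest eigenvalue of $A^{(k)}$. This is the sum of the $k$ largest eigenvalues of $A$, with $M_0=0$.

\subsection{Stability and the Graded Bundle}\label{S:graded}

Let $R=\rk E$ and $\dbar_E=D_0''$. We fix a Harder-Narasimhan-Seshadri filtration
\[
0=E_0\subset E_1\subset\cdots\subset E_\ell=E
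\]
(see \cite[Thms.\ V.7.15 and V.7.18]{Ko}). The quotients $Q_i=E_i/E_{i-1}$ are torsion-free and stable, their slopes satisfy $\mu(Q_1)\geq\cdots\geq\mu(Q_\ell)$, and $\Grhns(E)=\bigoplus Q_i$. Since $X$ is a surface, $V_i=Q_i^{**}$ is a vector bundle. It is stable, with the same slope as $Q_i$. Over $X^\circ=X\setminus Z$ the $E_i$ are subbundles and $Q_i=V_i$.

\begin{Thm}[Donaldson \cite{Do}, Uhlenbeck-Yau \cite{UY}]
A stable holomorphic bundle $W$ on $X$ has a hermitian metric whose mean curvature is $\mu(W){\bf I}$.
\end{Thm}

Let $H_i$ be such a metric on $V_i$, and let $D_\infty$ be the Chern connection of $\bigoplus H_i$ on $V=\bigoplus V_i$. The constants
\[
m_k=M_k(K_{D_\infty})\ ,\qquad 0\leq k\leq R\ ,
\]
are the partial sums of the Harder-Narasimhan type of $E$.

Put $k_i=\rk E_{i-1}$ and $L_i=\det V_1\otimes\cdots\otimes\det V_{i-1}$, with $L_1$ trivial. Because the slopes are nonincreasing,
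\begin{equation}\label{E:slopes}
K_{L_i}=m_{k_i}\ ,\qquad K_{L_i\otimes V_i}=m_{k_i+1}{\bf I}\ .
\end{equation}
Over $X^\circ$ we have $L_i=\det E_{i-1}$, and hence injective holomorphic bundle maps
\[
\sigma_i:L_i\to\wedge^{k_i}E\ ,\qquad \tau_i:L_i\otimes V_i\to\wedge^{k_i+1}E\ .
\]
Here $\sigma_i$ is the inclusion and $\tau_i(l\otimes v)=\sigma_i(l)\wedge\tilde v$, where $\tilde v\in E_i$ is any lift of $v$. By Hartogs' theorem, both extend holomorphically to $X$.

These maps determine the orthogonal splitting of the filtration. For $\xi\in\wedge^kE_x$, let $\xi\ctr:\wedge^{k+1}E_x\to E_x$ be the adjoint of $e\mapsto\xi\wedge e$. Suppose that $\xi$ spans the top exterior power of a subspace, and let $e^\perp$ be the component of $e$ orthogonal to that subspace. In an adapted orthonormal basis one sees that $\xi\ctr(\xi\wedge e)=|\xi|^2e^\perp$ and $|\xi\wedge e|=|\xi||e^\perp|$.

Now let $g$ be a smooth automorphism of $E$, acting also on exterior powers. Over $X^\circ$, let $s_i^g(v)$ be the component of $g\tilde v$ orthogonal to $g(E_{i-1})$. Thus $s_i^g$ maps $V_i$ isomorphically onto $g(E_i)\cap g(E_{i-1})^\perp$. Contracting the factors $L_i$ with the metric, we obtain
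\begin{equation}\label{E:contraction}
g\sigma_i\ctr g\tau_i=|g\sigma_i|^2s_i^g\ ,\qquad |g\sigma_i\ctr g\tau_i|=|g\sigma_i|\,|g\tau_i|\ .
\end{equation}
Note that $g\sigma_i\ctr g\tau_i$ is a smooth section of $\Hom(V_i,E)$ on all of $X$.

Let $\rho$ be a smooth positive function on $X^\circ$ which near $Z$ is the Riemannian distance to $Z$. If $Z$ is empty, take $\rho=1$.

\begin{Lem}\label{L:polynomial}
Let $s:V\to E$ be the isomorphism over $X^\circ$ with components $s_i=s_i^{\bf I}$. Then $s$, $s^{-1}$ and each of their covariant derivatives, with respect to $D_\infty$ and $D_0$, are bounded by $C\rho^{-N}$ for some $C$ and $N$.
\end{Lem}

\begin{proof}
The zeros of $\sigma_i$ lie in the finite set $Z$. By the Nullstellensatz, the ideal generated by its components at a point of $Z$ contains a power of the maximal ideal. Hence $|\sigma_i|\geq c\rho^N$ for some $c>0$ and $N$. Since $s_i=|\sigma_i|^{-2}\sigma_i\ctr\tau_i$, the bounds for $s$ follow. The determinant of $s$ is the canonical holomorphic isomorphism $\det V\to\det E$ over $X^\circ$. It and its inverse extend across $Z$ by Hartogs' theorem, so Cramer's rule gives the bounds for $s^{-1}$.
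\end{proof}

\subsection{Holomorphic Sections and Uhlenbeck Limits}

On sections of a hermitian holomorphic bundle, the K\"ahler identities give $(D')^*D'-(D'')^*D''=K$. A holomorphic section $f$ therefore satisfies $D^*Df=Kf$, and so obeys the Bochner formula
\begin{equation}\label{E:bochner}
\Delta|f|^2=2|Df|^2-2\langle Kf,f\rangle\ .
\end{equation}
Since $\partial|f|^2=\langle Df,f\rangle$, we also have $\bigl|d|f|^2\bigr|^2\leq2|f|^2|Df|^2$. Thus $\Delta\log|f|\geq-\langle Kf,f\rangle/|f|^2$ where $f\neq0$. Suppose now that $D$ and $f$ depend on $t$, with the metric fixed and $f$ holomorphic and nowhere zero for each $t$. Then
\begin{equation}\label{E:log}
(\partial_t-\Delta)\log|f|\leq\frac{\real\langle\partial_tf+Kf,f\rangle}{|f|^2}\ .
\end{equation}

We need Uhlenbeck's theorem only in the following local form.

\begin{Thm}[Uhlenbeck \cite{U}]\label{T:uhlenbeck}
There is $\varepsilon_0>0$ with the following property. Let $D_j$ be integrable unitary connections on $E$ with $|K_{D_j}|$ uniformly bounded, and let $p<\infty$. Suppose that $\int_U|F_{D_j}|^2\dvol\leq\varepsilon_0$ for all $j$, where $U$ is a neighborhood of $x$. Then over some ball $B$ about $x$ there are unitary trivializations of $E$, depending on $j$, in which the connection matrices of the $D_j$ are bounded in $L^p_1(B)$.
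\end{Thm}

This is the Coulomb gauge theorem (see also \cite[Thm.\ 2.3.7]{DoKr}) followed by the usual bootstrap. In that gauge the connection matrix $A$ is small in $L^4$ and solves the elliptic system $d^*A=0$, $d^+A=F^+-(A\wedge A)^+$, in which $F^+=\frac12(\Lambda F)\omega$ is bounded. Interior estimates bound $A$ in $L^3_1$, the quadratic term being absorbed, then in $L^6_1$, and then in $L^p_1$.

As in \cite{DW1}, a unitary connection $D$ on a bundle $E'$, defined off a finite subset of $X$, is an \emph{Uhlenbeck limit} of the flow if for some $t_j\to\infty$ and $p>4$ there are $L^p_{2,loc}$ isometries $v_j:E'\to E$ off that set with $v_j^*D_{t_j}\weakarrow D$ in $L^p_{1,loc}$.

\subsection{The Yang-Mills Flow}

The flow is the equation $\partial_tD=-D^*F_D$, along which $\Vert F_D\Vert_{L^2}$ is nonincreasing.

\begin{Thm}[Donaldson \cite{Do}; see also \cite{DoKr,Si}]
If $D_0$ is a smooth integrable unitary connection, the flow has a smooth solution $D_t$ for all $t\geq0$, and each $D_t$ is integrable.
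\end{Thm}

Write $K_t=K_{D_t}$. By the K\"ahler and Bianchi identities,
\begin{equation}\label{E:flow}
\partial_tD=(D''-D')K\ ,\qquad \partial_tK=-D^*DK\ .
\end{equation}
Define $g_t$ by the ordinary differential equation
\begin{equation}\label{E:g}
\partial_tg_t=-K_tg_t\ ,\qquad g_0={\bf I}\ .
\end{equation}
By \eqref{E:flow}, the operator $g_t^{-1}\circ D_t''\circ g_t$ is independent of $t$. So $g_t$ is a holomorphic isomorphism $(E,\dbar_E)\to(E,D_t'')$.

The following estimate is standard (cf.\ \cite[Prop.\ 6.2.14]{DoKr}).

\begin{Lem}\label{L:slow}
$|K_t|$ is uniformly bounded, and $\int_0^\infty\Vert\partial_tK_t\Vert^2_{L^2}\,dt<\infty$.
\end{Lem}

\begin{proof}
By \eqref{E:flow}, $(\partial_t-\Delta)|K|^2=-2|DK|^2$. The maximum principle bounds $|K|$, and integration gives $\int_0^\infty\Vert DK\Vert_{L^2}^2\,dt<\infty$. Since $|\partial_tD|=|DK|$,
\[
\frac{d}{dt}\Vert DK\Vert_{L^2}^2=2\bigl\langle DK,\,D\partial_tK+[\partial_tD,K]\bigr\rangle_{L^2}\leq-2\Vert\partial_tK\Vert^2_{L^2}+C\Vert DK\Vert^2_{L^2}\ .
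\]
Integrating in $t$ completes the proof.
\end{proof}

\section{A Singular Barrier and the Growth of the Flow}\label{S:barrier}

The goal of this section is the following bound.

\begin{Prop}\label{P:growth}
For each $\delta>0$ there is a constant $C_\delta$ such that, for $1\leq k\leq R$ and $t\geq0$,
\[
\frac1{2\pi}\int_X\log\bigl|\wedge^kg_t^{-1}\bigr|\dvol\leq C_\delta+(m_k+\delta)t\ .
\]
\end{Prop}

We prove it by comparison with a metric that degenerates at $Z$.

\begin{Lem}\label{L:barrier}
For each $\delta>0$ there are a smooth hermitian metric $\widehat H$ on $E|_{X^\circ}$ and constants $c,C>0$ such that:
\begin{enumerate}
\item $e^{-C/\rho}H\leq\widehat H\leq Ce^{-c/\rho}H$;
\item the mean curvature $\widehat K$ of $(\dbar_E,\widehat H)$ satisfies $M_k(\widehat K)\leq m_k+\delta$ on $X^\circ$ for all $k$.
\end{enumerate}
\end{Lem}

\begin{proof}
Identify $E$ with $V$ over $X^\circ$ by the map $s$ of Lemma \ref{L:polynomial}. Then $\dbar_E=\dbar_V+\beta$, where $\beta=s^{-1}\dbar s$. The operator $\dbar_E$ preserves each $E_j$ and induces $\dbar_{V_j}$ on $E_j/E_{j-1}$. Hence the block $\beta_{ij}\in\Omega^{0,1}(\Hom(V_j,V_i))$ vanishes unless $i<j$. By Lemma \ref{L:polynomial}, $|\beta|+|D_\infty\beta|\leq C\rho^{-N}$.

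Since $X$ has real dimension four, near $Z$ we have $|d\rho|=1$ and $\Delta\rho=3\rho^{-1}+O(\rho)$. Thus $\Delta\rho^{-1}=-\rho^{-3}+O(\rho^{-1})$, and in particular $\Delta\rho^{-1}$ is bounded above on $X^\circ$. For $0<\varepsilon\leq1$ and $b\geq0$, set
\[
\psi=b+\frac{\varepsilon}{\rho}\ ,\qquad \widehat H=\bigoplus_{i=1}^\ell e^{-(\ell+1-i)\psi}H_i\ .
\]
Property (1) holds for any such $\varepsilon$ and $b$, because $s$ and $s^{-1}$ grow only polynomially in $1/\rho$.

In the rest of the proof $C$ is independent of $\varepsilon$ and $b$. Let $\widehat D$ be the Chern connection of the \emph{split} structure $(\dbar_V,\widehat H)$. On $V_i$ it equals $D_\infty-(\ell+1-i)\partial\psi$, and its mean curvature there is the scalar
\[
\mu(V_i)+\tfrac12(\ell+1-i)\Delta\psi\leq\mu(V_i)+C\varepsilon\ .
\]
The Chern connection of $(\dbar_V+\beta,\widehat H)$ is $\widehat D+\beta-\beta^*$, with the adjoint taken for $\widehat H$. Therefore
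\[
|\widehat K-K_{\widehat D}|_{\widehat H}\leq C\bigl(|\widehat D\beta|_{\widehat H}+|\beta|^2_{\widehat H}\bigr)\ .
\]
Now $\widehat D\beta_{ij}=D_\infty\beta_{ij}-(j-i)\,\partial\psi\wedge\beta_{ij}$, and $|d\psi|\leq C\rho^{-2}$. Moreover, for $i<j$ the $\widehat H$-norm of a map $V_j\to V_i$ is its original norm multiplied by $e^{-(j-i)\psi/2}\leq e^{-\psi/2}$. After increasing $N$, we find
\[
|\widehat K-K_{\widehat D}|_{\widehat H}\leq Ce^{-b/2}\sup_{X^\circ}\rho^{-N}e^{-\varepsilon/(2\rho)}\ .
\]
The supremum is finite for each $\varepsilon>0$. Choosing first $\varepsilon$ small and then $b$ large gives $\widehat K\leq K_{D_\infty}+(\delta/R){\bf I}$ as $\widehat H$-hermitian endomorphisms. This implies (2).
\end{proof}

\begin{proof}[Proof of Prop.\ \ref{P:growth}]
Over $X^\circ$, regard $f=\wedge^kg_t^{-1}$ as a holomorphic map from $\wedge^k(E,D_t'',H)$ to $\wedge^k(E,\dbar_E,\widehat H)$, and write $|f|_{\widehat H}$ for the resulting norm. The mean curvature of this $\Hom$ bundle acts by $Kf=\widehat K^{(k)}f-fK_t^{(k)}$, while $\partial_tf=fK_t^{(k)}$ by \eqref{E:g}. So $\partial_tf+Kf=\widehat K^{(k)}f$. By \eqref{E:log} and Lemma \ref{L:barrier} (2),
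\[
(\partial_t-\Delta)\log|f|_{\widehat H}\leq m_k+\delta\qquad\text{on }X^\circ\ .
\]
By the upper bound in Lemma \ref{L:barrier} (1), $\log|f|_{\widehat H}$ is bounded above at $t=0$, and it tends to $-\infty$ at $Z$ uniformly on bounded time intervals. The maximum principle therefore gives $\log|f|_{\widehat H}\leq C+(m_k+\delta)t$. By the lower bound in Lemma \ref{L:barrier} (1), the norm taken with $H$ on both sides satisfies
\[
\log|f|\leq C+C\rho^{-1}+(m_k+\delta)t\ .
\]
Since $\rho^{-1}$ is integrable, the proposition follows.
\end{proof}

\section{The Harder-Narasimhan Type along the Flow}\label{S:type}

We now pass from the growth of $g_t^{-1}$ to the mean curvature itself. Write $y_+=\max\{y,0\}$.

\begin{Thm}\label{T:type}
For $0\leq k\leq R$, $\ (M_k(K_t)-m_k)_+\to0$ in $L^2(X)$ as $t\to\infty$.
\end{Thm}

\begin{proof}
Assume $k\geq1$ and fix $\delta>0$. By Prop.\ \ref{P:growth} we can fix $T>0$ so large that the mean value of $\log|\wedge^kg_T^{-1}|$ is at most $(m_k+2\delta)T$. Set
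\[
P(t,r)=\wedge^k\bigl(g_tg_{t+r}^{-1}\bigr)\ ,\qquad t\geq0\ ,\quad 0\leq r\leq T\ .
\]

First let $t$ vary. The map $P=P(t,T)$ is a holomorphic isomorphism from $\wedge^k(E,D''_{t+T})$ to $\wedge^k(E,D''_t)$. By \eqref{E:g},
\[
\partial_tP=-K_t^{(k)}P+PK_{t+T}^{(k)}=-KP\ ,
\]
where $K$ is the mean curvature of the corresponding $\Hom$ bundle. By \eqref{E:log}, $\log|P(t,T)|$ is a subsolution of the heat equation on $X$. It thus lies below the solution with initial value $\log|\wedge^kg_T^{-1}|$, and that solution converges uniformly to its mean value. Hence
\begin{equation}\label{E:step}
\sup_X|P(t,T)|\leq e^{(m_k+3\delta)T}\qquad\text{for all large }t\ .
\end{equation}

Next fix $t$ and let $r$ vary. We have $\partial_rP=PK^{(k)}_{t+r}$ and $P(t,0)={\bf I}$, so at each point of $X$
\[
P(t,T)-e^{TK_t^{(k)}}=\int_0^TP(t,r)\bigl(K^{(k)}_{t+r}-K^{(k)}_t\bigr)e^{(T-r)K^{(k)}_t}\,dr\ .
\]
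Since the mean curvature is uniformly bounded, the two outer factors of the integrand are bounded independently of $t$. The right hand side therefore has norm at most $C\eta_t$, where $C$ is independent of $t$ and
\[
\eta_t=\int_t^{t+T}|\partial_rK_r|\,dr\ .
\]
By Lemma \ref{L:slow}, $\Vert\eta_t\Vert_{L^2}^2\leq T\int_t^{t+T}\Vert\partial_rK_r\Vert^2_{L^2}\,dr\to0$ as $t\to\infty$.

Together with \eqref{E:step}, this gives, for large $t$,
\[
e^{TM_k(K_t)}\leq\bigl|e^{TK_t^{(k)}}\bigr|\leq e^{(m_k+3\delta)T}+C\eta_t\ .
\]
Taking logarithms, $M_k(K_t)\leq m_k+3\delta+C'\eta_t$, with $C'$ independent of $t$. Let $t\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Proof of the Main Theorem}\label{S:main}

We first construct the isometries $u_t$, and then prove convergence in this gauge. Throughout, $\nabla$ denotes the connection induced by $D_\infty$ and $D_t$ on any tensor bundle built from $V$ and $E$.

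\subsection{Construction of the Gauge}

Let $\sigma_{i,t}$ and $\tau_{i,t}$ be the positive constant multiples of $g_t\sigma_i$ and $g_t\tau_i$ whose squared norms have mean value $1$ on $X$. They are holomorphic with respect to $D_t''$.

\begin{Lem}\label{L:parallel}
Let $f_t$ be one of $\sigma_{i,t}$, $\tau_{i,t}$. Then $|f_t|$ is uniformly bounded. As $t\to\infty$, $\nabla f_t\to0$ and $|f_t|^2\to1$ in $L^2(X)$.
\end{Lem}

\begin{proof}
By \eqref{E:slopes}, $f_t$ is a holomorphic section of a bundle $\Hom(W,\wedge^kE)$ whose mean curvature acts by $K_t^{(k)}-m_k$, where $k=k_i$ or $k_i+1$. This is uniformly bounded, so \eqref{E:bochner} gives $\Delta|f_t|^2\geq-C|f_t|^2$. Thus $e^{-Cr}|f_t|^2$ is a subsolution of the heat equation in an auxiliary time $r$. Since the heat kernel at $r=1$ is bounded, $\sup|f_t|^2\leq C'\Vert f_t\Vert_{L^2}^2=2\pi C'$.

Integrating \eqref{E:bochner} and using Thm.\ \ref{T:type},
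\[
\Vert\nabla f_t\Vert^2_{L^2}=\int_X\bigl\langle(K_t^{(k)}-m_k)f_t,f_t\bigr\rangle\dvol\leq C\int_X\bigl(M_k(K_t)-m_k\bigr)_+\dvol\longrightarrow0\ .
\]
It follows that $d|f_t|^2\to0$ in $L^2$, and the Poincar\'e inequality gives $|f_t|^2\to1$.
\end{proof}

Define a smooth bundle map $\Phi_t:V\to E$ over $X$ by
\[
\Phi_t\bigr|_{V_i}=\sqrt{\rk V_i}\ \,\sigma_{i,t}\ctr\tau_{i,t}\ .
\]

\begin{Prop}\label{P:phi}
The maps $\Phi_t$ are uniformly bounded, and invertible over $X^\circ$. As $t\to\infty$, $\nabla\Phi_t\to0$ and $\Phi_t^*\Phi_t\to{\bf I}_V$ in $L^2(X)$.
\end{Prop}

\begin{proof}
The connections are unitary, so $\ctr$ obeys the Leibniz rule. The uniform bound and the convergence $\nabla\Phi_t\to0$ thus follow from Lemma \ref{L:parallel}.

By \eqref{E:contraction}, over $X^\circ$ the restriction of $\Phi_t$ to $V_i$ is a positive function times $s_i^{g_t}$. So $\Phi_t$ is invertible there, and the images of the $V_i$ are mutually orthogonal. Hence $\Phi_t^*\Phi_t=\bigoplus h_{i,t}$, with $h_{i,t}$ an endomorphism of $V_i$. These endomorphisms are uniformly bounded, $D_\infty h_{i,t}\to0$ in $L^2$, and by \eqref{E:contraction} and Lemma \ref{L:parallel},
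\[
\tr h_{i,t}=(\rk V_i)\,|\sigma_{i,t}|^2|\tau_{i,t}|^2\longrightarrow\rk V_i\qquad\text{in }L^2\ .
\]
By Rellich's theorem, every sequence of times tending to infinity has a subsequence along which $h_{i,t}$ converges in $L^2$. The limit is a $D_\infty$-parallel, hence holomorphic, endomorphism of the stable bundle $V_i$, so it is a scalar. Its trace is $\rk V_i$, so it is the identity.
\end{proof}

The isometries of Thm.\ \ref{T:main} are the unitary parts of the $\Phi_t$. Over $X^\circ$ we set
\begin{equation}\label{E:u}
u_t=\Phi_t(\Phi_t^*\Phi_t)^{-1/2}\ ,\qquad a_t=u_t^*D_t-D_\infty=u_t^{-1}\nabla u_t\ .
\end{equation}
Both are smooth on $X^\circ$. We must show that $a_t\weakarrow0$.

\subsection{Convergence}

Fix $p>4$ and a sequence $t_j\to\infty$. We abbreviate the subscript $t_j$ to $j$, and write $F_j$, $F_\infty$ for the curvatures of $D_j$, $D_\infty$. After passing to a subsequence, the measures $|F_j|^2\dvol$ converge weakly to a finite measure $\nu$. Let $\ansing$ be the finite set of points $x$ with $\nu(\{x\})\geq\varepsilon_0$, where $\varepsilon_0$ is as in Thm.\ \ref{T:uhlenbeck}.

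\begin{Lem}\label{L:local}
On $X\setminus(Z\cup\ansing)$, $a_j\to0$ weakly in $L^p_{1,loc}$, and hence locally uniformly.
\end{Lem}

\begin{proof}
A point outside $Z\cup\ansing$ is the center of a closed ball in $X^\circ$ of $\nu$-measure less than $\varepsilon_0$. So Thm.\ \ref{T:uhlenbeck} applies for large $j$. We work in the trivializations of $E$ which it provides and in fixed unitary trivializations of the $V_i$, shrinking the ball finitely many times.

Each of $f_j=\sigma_{i,j},\tau_{i,j}$ is uniformly bounded and solves an equation $\dbar f_j=B_jf_j$, with $B_j$ bounded in $L^p_1\subset C^0$. The interior estimate for $\dbar$, applied twice, bounds $f_j$ in $L^p_1$ and then in $L^p_2$. Since $L^p_2$ is an algebra, $\Phi_j$ is bounded in $L^p_2$. The embedding $L^p_2\subset C^0$ is compact, so the convergence $\Phi_j^*\Phi_j\to{\bf I}$ of Prop.\ \ref{P:phi} is uniform on the ball.

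The function $h\mapsto h^{-1/2}$ is smooth near the identity. It follows from \eqref{E:u} that, for large $j$, $u_j$ is bounded in $L^p_2$, $a_j$ is bounded in $L^p_1$, and $|a_j|\leq C|\nabla\Phi_j|$. By Prop.\ \ref{P:phi}, $a_j\to0$ in $L^2$, and therefore weakly in $L^p_1$.
\end{proof}

\begin{Lem}\label{L:nobubble}
$\ansing\subset Z$.
\end{Lem}

\begin{proof}
Suppose that $x\in\ansing\setminus Z$. Let $B$ be a small ball about $x$ containing no other point of $Z\cup\ansing$. Choose a smooth function $0\leq\chi\leq1$, compactly supported in $B$ and equal to $1$ near $x$. The isometry $u_j$ is smooth on \emph{all} of $B$, so the Chern-Simons transgression formula and Stokes' theorem give
\begin{multline*}
\int_B\chi\,\bigl(\tr F_j\wedge F_j-\tr F_\infty\wedge F_\infty\bigr)\\
=-\int_Bd\chi\wedge\tr\Bigl(a_j\wedge\bigl(2F_\infty+D_\infty a_j+\tfrac23a_j\wedge a_j\bigr)\Bigr)\ .
\end{multline*}
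By Lemma \ref{L:local}, on the support of $d\chi$ the forms $a_j$ tend to zero uniformly and are bounded in $L^p_1$. So the right hand side tends to zero. For an integrable unitary connection on a K\"ahler surface, $\tr F\wedge F=(|F|^2-|K|^2)\dvol$. Since $|K_j|$ is uniformly bounded, we conclude that
\[
\varepsilon_0\leq\int_B\chi\,d\nu\leq\int_B\bigl(|F_\infty|^2+C\bigr)\dvol\ ,
\]
with $C$ independent of $B$. This is false when $B$ is small enough.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{T:main}]
By Lemmas \ref{L:local} and \ref{L:nobubble}, every sequence $t_j\to\infty$ has a subsequence along which $a_t\weakarrow0$ in $L^p_{1,loc}(X\setminus Z)$. Since $a_t$ was defined without reference to the sequence or to $p$, the whole family converges weakly to zero for every $p>4$, and hence for every $p<\infty$. This is the first assertion.

Finally, let $(E',D)$ be any Uhlenbeck limit, realized by isometries $v_j:E'\to E$ at times $t_j$. Away from a finite set, the isometries $u_{t_j}^{-1}v_j:E'\to V$ have covariant derivatives, with respect to $D$ and $D_\infty$, which tend to zero locally uniformly. By the Arzel\`a-Ascoli theorem, a subsequence converges to a parallel isometry $(E',D)\to(V,D_\infty)$ off the finite set. Thus $(V,D_\infty)$ is a smooth extension of $(E',D)$ to $X$. It is the only one up to isomorphism: the parallel isometry is holomorphic, so by Hartogs' theorem it extends across the finite set for any smooth extension of $(E',D)$, and it remains a parallel isometry by continuity.
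\end{proof}

\end{document}
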